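\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{booktabs}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\pn}[1]{\|#1\|_{\times}}
\newcommand{\minwspd}{\textsc{minWSPD}\xspace}
\crefname{observation}{Observation}{Observations}
\Crefname{observation}{Observation}{Observations}

\title{A Simpler Analysis of the Sweep for Small Well-Separated Pair Decompositions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simpler Analysis of the WSPD Sweep}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
A well-separated pair decomposition (WSPD) of $n$ points covers all pairs of points by \emph{dumbbells} $\{X,Y\}$, in which neither set has diameter above $\eps$ times the distance between the two. For planar points and $\eps\le1/16$, da Fonseca showed that a sweep algorithm approximates the minimum size $\opt$ of a WSPD within a factor $40$, makes at most $\opt$ steps, and uses $O(n^2\log n)$ time and $O(n^2)$ space.

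We give a simpler proof of this theorem, for the same algorithm. The dumbbells of the sweep come in $40$ types. One application of the triangle inequality shows that two dumbbells of the same type never share an ordered pair. This replaces the compatibility relation and the four-dimensional packing argument of the original proof, and it lowers the bound on the number of times a pair is covered from $360$ to $80$. With heaps in place of sorted lists, the time becomes $O(n^2)$. The same proof works in every fixed dimension.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a dimension $d$, a set $P\subset\R^d$ of $n\ge2$ points, and $\eps\in(0,1)$. The Euclidean norm is $\|\cdot\|$, the diameter of a set $X$ is $\diam(X)$, and the smallest distance from a point of $X$ to a point of $Y$ is $\dist(X,Y)$. We use the terminology of~\cite{Fon26}. Two disjoint nonempty subsets $X,Y$ of $P$ are the \emph{sides} of a \emph{dumbbell} $\{X,Y\}$, which \emph{covers} the pairs $\{x,y\}$ with $x\in X$ and $y\in Y$. The dumbbell is \emph{$\eps$-separated} when neither $\diam(X)$ nor $\diam(Y)$ exceeds $\eps\dist(X,Y)$.

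A family of $\eps$-separated dumbbells that covers each pair of distinct points of $P$ at least once is an \emph{$\eps$-WSPD}, and its \emph{size} is the number of its dumbbells. Size $O(n/\eps^d)$ can always be achieved~\cite{CK95}. The problem \minwspd asks for an $\eps$-WSPD of the smallest size, denoted by $\opt_\eps$ or $\opt$.

\subparagraph*{Previous work.}
Buchin et al.~\cite{BCHKLPRW26} posed \minwspd and proved it NP-hard in the plane, for $\eps$ depending on $n$. They gave a sweep with factor $3$ on the line, and showed that the net-tree construction~\cite{HM06} has factor $2^{O(d)}$. The algorithms of~\cite{HRR25,Fon26bicriteria} allow a loss in the separation. Da Fonseca~\cite{Fon26} obtained explicit factors with no such loss. The main theorem of that paper states that, in the plane and for $\eps\le1/16$, a sweep makes at most $\opt_\eps$ steps and returns an $\eps$-WSPD with at most $40\,\opt_\eps$ dumbbells, using $O(n^2\log n)$ time and $O(n^2)$ space.

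The only proof we know of is the one in~\cite[Section~2]{Fon26}. It bounds the number of steps by an invariant and a charging argument, and most of the remaining work goes into showing that no pair is covered too often. To that end, two pairs are called compatible if one separated dumbbell covers both. A heredity property characterizes this relation, and the pairs that trigger the steps, called \emph{anchors}, are shown to be pairwise incompatible. Incompatibility is then turned into a common lower bound on the distances between the anchors near a given pair. Finally, a comparison of volumes in $\R^4$ shows that at most $360$ steps cover that pair.

\subparagraph*{Our results.}
The algorithm and its approximation factors are due to~\cite{Fon26}, and our contribution is the analysis. \Cref{tab:results} compares the bounds.
\begin{enumerate}
\item \textbf{A simpler proof} (\cref{thm:sweep}). We use a single property of the anchors: each is far from all earlier ones. It bounds the number of steps at once. It also implies that dumbbells of the same type are disjoint as sets of ordered pairs (\cref{lem:disjoint}), so every pair is covered at most $80$ times. This lemma is the new step. It needs only the diameter bound that already makes the dumbbells separated, and so compatibility, heredity, and packing all drop out of the proof.

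\item \textbf{Quadratic time} (\cref{thm:sweep,thm:sweepd}). Replacing sorted lists by heaps removes the logarithmic factor, in every fixed dimension. If the sides are output as lists of points, this is optimal in the worst case, because some inputs force these lists to have total length at least $\binom n2$~\cite[Section~7]{Fon26}.
\end{enumerate}

\begin{table}[htb]
\centering\small
\caption{Bounds for the sweep, for $\eps\le1/16$. In every row, the number of steps is at most $\opt_\eps$ and the space is $O(n^2)$. $^\ast$: the factor is $2048$ for $d=3$.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Setting & Size & Time & Reference\\
\midrule
$\R^2$ & $40\,\opt_\eps$ & $O(n^2\log n)$ & \cite{Fon26}\\
$\R^d$ & $32^d\,\opt_\eps{}^\ast$ & $O(n^2\log n)$ & \cite{Fon26}\\
\addlinespace[2pt]
$\R^2$ & $40\,\opt_\eps$ & $O(n^2)$ & \cref{thm:sweep}\\
$\R^d$ & $32^d\,\opt_\eps{}^\ast$ & $O(n^2)$ & \cref{thm:sweepd}\\
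\bottomrule
\end{tabular}
\end{table}

The proofs are self-contained, but several of their ideas come from earlier work. From~\cite{Fon26} we keep the check that the output is separated, the fact that no separated dumbbell covers two anchors, and the plan of bounding the time by the number of times a pair is covered. Pairs are viewed as points of $\R^{2d}$ in~\cite{BCHKLPRW26,Fon26}. \Cref{obs:gap} is the analogue of an invariant of the greedy WSPD of Gao and Zhou~\cite[Section~2]{GZ09}, who follow it with a packing argument. Lipschitz radius functions are standard in Whitney-type coverings~\cite[3.1.12]{Fed69}, and splitting a cover into boundedly many disjoint families is the theme of the Besicovitch covering theorem (see~\cite{FL94}). Reporting the small keys of a heap in output-sensitive time is folklore.

\Cref{sec:sweep} proves the theorem in the plane, and \cref{sec:higher} extends it to $\R^d$.

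\section{Sweep Algorithm}
\label{sec:sweep}

In this section, $P\subset\R^2$ and $\eps\le1/16$. The symbol $\prec$ stands for the lexicographic order. We regard an ordered pair of points as a vector of $\R^2\times\R^2$, and define a norm and a \emph{radius} on this space by
\[
  \pn{(u,v)}=\max\{\|u\|,\|v\|\},\qquad r(p,q)=\eps\|p-q\|.
\]
The triangle inequality gives, for all ordered pairs $a$ and $b$,
\begin{equation}\label{eq:lip}
  |r(a)-r(b)|\le2\eps\,\pn{a-b}.
\end{equation}
In this norm, $\diam(X\times Y)=\max\{\diam(X),\diam(Y)\}$. So a dumbbell $\{X,Y\}$ is $\eps$-separated exactly when
\begin{equation}\label{eq:sep}
  \diam(X\times Y)\le r(b)\quad\text{for every } b\in X\times Y.
\end{equation}

\subparagraph*{Pieces.}
Let $\ball$ be the closed unit disk around the origin, and $\ball^+$ its half with nonnegative first coordinate. As in~\cite{Fon26}, cut $\ball$ into a central disk of radius $0.434$ and $7$ equal annular sectors, and cut $\ball^+$ into a central half-disk of radius $0.4$ and $4$ equal annular sectors. These sets are the \emph{pieces}, and each boundary point goes to any one adjacent piece.

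\begin{lemma}\label{lem:pieces}
No piece has diameter above $7/8$.
\end{lemma}
\begin{proof}
For the central pieces, $2\cdot0.434<7/8$. Two points $u,v$ of a sector have norms $0.4\le x\le y\le1$ and form an angle of at most $2\pi/7$ at the origin. As $\cos(2\pi/7)>0.62$,
\[
  \|u-v\|^2\le x^2+y^2-1.24\,xy=0.76\,y^2-(y-x)(x-0.24\,y)\le0.76<(7/8)^2.\qedhere
\]
\end{proof}

A \emph{type} is the product of a piece of $\ball^+$ and a piece of $\ball$. The $5\cdot8=40$ types partition $\ball^+\times\ball$. Since $7/8\le1-2\eps$, every type $T$ satisfies
\begin{equation}\label{eq:type}
  \diam(T)\le1-2\eps\qquad\text{and}\qquad\pn{t}\le1\ \text{ for all } t\in T.
\end{equation}
For an ordered pair $a$, we write $T_a=a+r(a)\,T$.

\subparagraph*{Algorithm.}
The sweep of~\cite{Fon26} visits the ordered pairs $a=(p,q)$ of points of $P$ with $p\prec q$, by increasing $p$, and in any order for equal $p$. If the output so far does not cover $\{p,q\}$, it makes a \emph{step} with \emph{anchor} $a$. The step collects the sets
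\[
  A_a=\{z\in P: z\succeq p,\ \|z-p\|\le r(a)\},\qquad C_a=\{z\in P:\|z-q\|\le r(a)\}.
\]
No point $z\succeq p$ lies to the left of $p$, so every element of $A_a\times C_a$ belongs to $T_a$ for exactly one type $T$. For each type, $(A_a\times C_a)\cap T_a$ is a product $X\times Y$, and the step outputs $\{X,Y\}$ if this product is nonempty. Thus a step covers all pairs of $A_a\times C_a$, including its anchor, with at most $40$ dumbbells.

\begin{observation}[Gap]\label{obs:gap}
Let $a$ be an anchor, and let $b$ consist of the two points of a later anchor, in either order. Then $\pn{b-a}>r(a)$.
\end{observation}
\begin{proof}
Let $a=(p,q)$. Both points of $b$ are $\succeq p$, so $\pn{b-a}\le r(a)$ would give $b\in A_a\times C_a$. The later anchor would then be covered before it is visited.
\end{proof}

\begin{theorem}\label{thm:sweep}
Let $P\subset\R^2$ and $\eps\le1/16$. The sweep makes at most $\opt_\eps$ steps, its output is an $\eps$-WSPD with at most $40\,\opt_\eps$ dumbbells, and it can be implemented in $O(n^2)$ time and space.
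\end{theorem}
\begin{proof}
\emph{Validity.} Every pair is covered by the end of its visit. Suppose that the step with anchor $a$ outputs $\{X,Y\}$, with $X\times Y\subseteq T_a$. Every $b\in X\times Y$ has $\pn{b-a}\le r(a)$, so \eqref{eq:lip} and~\eqref{eq:type} give
\[
  r(b)\ge(1-2\eps)\,r(a)\ge\diam(X\times Y).
\]
The sides are disjoint because $r(b)>0$ for all these $b$, and the dumbbell is $\eps$-separated by~\eqref{eq:sep}.

\emph{Size.} Suppose that an $\eps$-separated dumbbell $\{X,Y\}$ covers two anchors. Name the sides so that the earlier anchor $a$ lies in $X\times Y$, and order the points of the later one to obtain $b\in X\times Y$. Then \eqref{eq:sep} gives $\pn{b-a}\le r(a)$, contradicting \cref{obs:gap}. So every $\eps$-WSPD needs a different dumbbell for each anchor. There are thus at most $\opt_\eps$ steps and at most $40\,\opt_\eps$ output dumbbells.
\end{proof}

It remains to bound the time and the space. The same three facts, \eqref{eq:lip}, \eqref{eq:type}, and \cref{obs:gap}, limit the overlap between the steps.

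\begin{lemma}\label{lem:disjoint}
For every type $T$, the sets $T_a$ of distinct anchors $a$ are disjoint.
\end{lemma}
\begin{proof}
Let the anchor $a$ precede the anchor $b$, and suppose that $a+r(a)\,s=b+r(b)\,t$ with $s,t\in T$. Then $b-a=r(a)(s-t)+(r(a)-r(b))\,t$. By \eqref{eq:type}, \eqref{eq:lip}, and \cref{obs:gap},
\[
  \pn{b-a}\le(1-2\eps)\,r(a)+2\eps\,\pn{b-a}<\pn{b-a},
\]
a contradiction.
\end{proof}

Hence an ordered pair belongs to $A_a\times C_a$ for at most $40$ anchors, one per type. So every unordered pair is covered at most $80$ times, and the sum over the anchors satisfies
\begin{equation}\label{eq:sum}
  \sum_a|A_a|\,|C_a|\le40\,n^2.
\end{equation}

\begin{proof}[Proof of the running time in \cref{thm:sweep}]
As in~\cite{Fon26}, we work in the real RAM and mark the covered pairs in a Boolean matrix. Sorting $P$ and visiting all pairs takes $O(n^2)$ time, apart from the steps.

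For each $c\in P$, build two binary min-heaps keyed by the distance to $c$, one on $P$ and one on $\{z\in P:z\succeq c\}$. A heap is built in linear time~\cite{Flo64}, so this takes $O(n^2)$ time in all. To list the $m$ keys of a heap that are at most $\rho$, traverse it from the root and turn back at every key above $\rho$. This inspects at most $2m+1$ nodes and leaves the heap unchanged.

The step with anchor $a$ obtains $A_a$ and $C_a$ by two such traversals. It finds the piece of each of their points in constant time, writes at most $40$ dumbbells, and marks the pairs of $A_a\times C_a$. Both sets are nonempty, so the step takes $O(|A_a|\,|C_a|)$ time. By~\eqref{eq:sum}, the total time is $O(n^2)$. The matrix, the heaps, and the output occupy $O(n^2)$ space.
\end{proof}

\section{Sweep in Higher Dimensions}
\label{sec:higher}

We now recover the bounds of~\cite[Section~4]{Fon26} for the same sweep in $\R^d$, again in quadratic time. Here $\ball$ is the closed unit ball, $\ball^+$ is its half with nonnegative first coordinate, and the hidden constants depend on $d$.

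\begin{theorem}\label{thm:sweepd}
Fix $d\ge3$. The pieces can be chosen so that, for all $P\subset\R^d$ and $\eps\le1/16$, the sweep makes at most $\opt_\eps$ steps and returns an $\eps$-WSPD with fewer than $32^d\,\opt_\eps$ dumbbells in $O(n^2)$ time and space. For $d=3$, there are at most $2048\,\opt_\eps$ dumbbells.
\end{theorem}
\begin{proof}
\emph{What carries over.} In \cref{sec:sweep}, the dimension matters only for constructing the pieces. It therefore suffices to partition $\ball^+$ and $\ball$ into fixed pieces of diameter at most $7/8$, such that the piece of a point can be found in constant time. The number of types then takes the place of $40$.

\emph{Pieces.} Following~\cite{Fon26}, we use a grid or a net. For $d=3$, cubes of side $1/2$ have diameter $\sqrt3/2<7/8$. They cut $\ball^+\subseteq[0,1]\times[-1,1]^2$ into $32$ pieces and $\ball\subseteq[-1,1]^3$ into $64$, which gives $2048$ types.

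For general $d$, consider sets $N\subseteq\ball$ of rational points with pairwise distances above $7/16$. The balls of radius $7/32$ around the points of $N$ are disjoint and lie in a ball of radius $39/32$, so $|N|\le(39/7)^d$. Fix a maximal such set, which depends on $d$ alone. Every rational point of $\ball$, and hence every point of $\ball$, is within distance $7/16$ of $N$. Group the points of $\ball$, and those of $\ball^+$, by their nearest point of $N$, with ties broken in a fixed order. These pieces have diameter at most $7/8$, and they give at most $(39/7)^{2d}<32^d$ types.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The guarantees of the sweep follow from the gap between its anchors and the diameter of its pieces. The diameter makes the output separated, the gap makes the number of steps a lower bound on $\opt$, and the two together split the output into $40$ families of disjoint products. We did not revisit the other results of~\cite{Fon26}, on the greedy variant, on larger $\eps$, and on partition WSPDs.

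\subparagraph*{Open problem.}
The quadratic lower bound applies only when the sides are listed. With sides given as tree nodes, the quadtree construction of~\cite{Fon26} takes $O(n\log n+\opt)$ time, with factor $529$. The output of the sweep is determined by its at most $\opt$ anchors. Can they be computed in time near-linear in $n+\opt$?

\end{document}
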